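\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin=28mm,vmargin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\supp}{\operatorname{supp}}

\title{Nonreal zeros of support enumerators of arbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The support enumerator of an arbor records how many lattice points of
its polytope have a given number of nonzero coordinates. We show that
the real-rootedness conjecture of Athanasiadis and Chapoton, known to
fail for general preorders, also fails for arbors. The zeros are dense
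in the complex plane, both for arbors of height two and for arbors
whose blocks are singletons. One counterexample has $43$ labels and
can be checked by hand. For binary trees, a separate argument shows
that a positive proportion of the zeros can be nonreal.
\end{abstract}

\section{Introduction}

Let $E$ be a set of $n\ge1$ labels. An arbor $T$ on $E$ consists of a
rooted tree and a partition of $E$ into nonempty blocks, one for each
vertex. Its height is the largest number of edges on a path from the
root to a leaf. For a vertex $v$, write $D_v$ for the set of labels at
$v$ and at its descendants. The arbor polytope is
\[
 \Q_T=\Bigl\{x\in\RR_{\ge0}^{E}:\sum_{i\in D_v}x_i\le|D_v|
              \text{ for every vertex }v\Bigr\}.
\]
With $\supp(x)=\{i\in E:x_i\ne0\}$, its support enumerator is
\[
 H_T(t)=\sum_{x\in\Q_T\cap\Z^E}t^{|\supp(x)|}.
\]
This is also called the $h$-polynomial of $T$.

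These polytopes and polynomials are due to Chapoton \cite{Cha}.
A path of singleton blocks gives a Narayana polynomial, and a single
block gives its type $B$ analogue \cite[Examples~2.3 and~2.4]{Ath}.
Both are real-rooted. Athanasiadis and Chapoton extended the
construction to preorders and conjectured that the enumerator is always
$\gamma$-positive and real-rooted \cite[Conjectures~5.2 and~5.3]{AC}.
Zhong proved $\gamma$-positivity \cite[Theorem~1]{Zhong}.
Real-rootedness fails for a poset of Patel, reproduced in
\cite[Example~4]{Zhong}, and Thawinrak obtained counterexamples from
bipartite graphs \cite[Section~5.2]{Tha}. To our knowledge, no
counterexample was known in the original class of arbors. We show that
the zeros in this class avoid no nonempty open set.

\begin{theorem}\label{thm:main}
The zeros of the polynomials $H_T$ are dense in $\CC$ as $T$ ranges over
either of the following classes:
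\begin{enumerate}
\item[\textup{(a)}] arbors of height two;
\item[\textup{(b)}] arbors all of whose blocks are singletons.
\end{enumerate}
\end{theorem}

In particular, $H_T$ can have zeros in the right half-plane, and no
sector around the positive axis is free of zeros for all arbors.
Example~\ref{ex:small} is an explicit arbor of height two, with blocks
of size at most two, whose enumerator is not real-rooted.
Our constructions use at least two branching vertices. They do not
decide the case in which the tree is a path, which Athanasiadis records
as open \cite[Remark~3.2]{Ath}.

The proof uses Zhong's recursion for the $\gamma$-polynomial
\cite[Corollary~6]{Zhong}. We attach many leaves of two sizes to two
adjacent vertices. After rescaling, the $\gamma$-polynomial converges
to a tail of the binomial expansion. The zeros of binomial sections are
studied in detail by Janson and Norfolk \cite{JN}. The one fact that we
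need follows from the principle of Yang and Lee \cite{YL} that a
nonanalytic growth rate forces nearby zeros. Sokal used an argument of
this kind to prove the density of chromatic roots \cite{Sokal}.
Section~\ref{sec:binary} applies the same principle to an explicit
sequence of binary trees and finds linearly many nonreal zeros.

\section{The scaling proof}\label{sec:scaling}

Let $\Pi$ be the operator that deletes the negative powers of $u$ from
a Laurent series, and put
\[
 \psi(u)=u+1+q/u.
\]
If $T$ has a root block of size $r$ and child subtrees
$T_1,\ldots,T_k$, define
\begin{equation}\label{eq:rec}
 C_T(u,q)=\Pi\Bigl[\psi(u)^r\prod_{i=1}^kC_{T_i}(u,q)\Bigr],
 \qquad \Gamma_T(q)=C_T(0,q).
\end{equation}
We allow $k=0$. The next formula is Zhong's
\cite[Theorem~5 and Corollary~6]{Zhong}. For completeness we include
a univariate form of the proof given there.

\begin{proposition}\label{prop:gamma}
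For an arbor $T$ with $n$ labels and for $t\ne-1$,
\begin{equation}\label{eq:gamma}
 H_T(t)=(1+t)^n\,\Gamma_T\Bigl(\frac{t}{(1+t)^2}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi_T(z)$ be the sum of $t^{|\supp(x)|}z^{\sum_ix_i}$ over the
lattice points of $\Q_T$. Substitute
\[
 q=\frac{t}{(1+t)^2},\qquad u=\frac{1-z}{(1+t)z}.
\]
We show by induction that $\Phi_T(z)=((1+t)z)^nC_T(u,q)$.
Without the inequality at the root, every root coordinate is
unrestricted and contributes the factor
\[
 1+\frac{tz}{1-z}=(1+t)z\,\psi(u).
\]
By the induction hypothesis, $\Phi_T$ is therefore the part of degree
at most $n$ in the expansion at $z=0$ of
$((1+t)z)^n\psi^r\prod_iC_{T_i}$. The exponents of $u$ in
$\psi^r\prod_iC_{T_i}$ are at most $n$, and
\[
 ((1+t)z)^nu^j=(1+t)^{n-j}z^{n-j}(1-z)^j.
\]
This is a polynomial of degree $n$ for $0\le j\le n$, and a power series
of order greater than $n$ for $j<0$. Hence truncation in $z$ agrees with
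$\Pi$, which completes the induction. Setting $z=1$ gives
\eqref{eq:gamma}.
\end{proof}

We use the following form of the Yang--Lee principle. Zeros are counted
with multiplicity.

\begin{proposition}[Zeros near a transition]\label{prop:zeros}
Let $D$ be the open disc with center $x_0>0$ and radius $\delta<x_0$,
and let $J=D\cap\RR$. Let $f_m$ be nonzero polynomials with nonnegative
coefficients such that $f_m(x_0+\delta)\le K^m$ for a constant $K$.
Suppose that a positive real-analytic function $F$ on $J$ and nonempty
open intervals $J_1,J_2\subseteq J$ have the following properties:
\begin{enumerate}
\item[\textup{(i)}] $f_m(x)^{1/m}\to F(x)$ for every $x\in J_1$;
\item[\textup{(ii)}] for $x\in J_2$, no subsequence of $f_m(x)^{1/m}$
converges to $F(x)$.
\end{enumerate}
Then there is an $\varepsilon>0$ such that $f_m$ has at least
$\varepsilon m$ zeros in $D$ for all large $m$.
\end{proposition}

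\begin{proof}
Otherwise, pass to a subsequence along which $f_m$ has $o(m)$ zeros in
$D$. Let $b_m$ be the product, over these zeros $a$, of the Blaschke
factors
\[
 b(z;a)=\frac{\delta(z-a)}{\delta^2-(\bar a-x_0)(z-x_0)}.
\]
Then $f_m/b_m$ is holomorphic near $\overline D$ and has no zero in $D$.
On $\partial D$ its modulus is $|f_m|\le f_m(x_0+\delta)$. Thus
\[
 v_m=\frac1m\log|f_m/b_m|
\]
is harmonic on $D$ and at most $\log K$.

For $x\in J$ we have $|x-a|/(2\delta)\le|b(x;a)|\le1$, so the integral
of $\bigl|\log|b(x;a)|\bigr|$ over $J$ is bounded independently of
$a\in D$. It follows that $m^{-1}\log|b_m|\to0$ in $L^1(J)$. Along a
further subsequence,
\begin{equation}\label{eq:ae}
 v_m(x)-\frac1m\log f_m(x)\longrightarrow0
 \qquad\text{for almost every }x\in J.
\end{equation}
By (i), the functions $v_m$ have a finite limit at some point.
Harnack's inequality now gives a subsequence converging locally
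uniformly to a harmonic function $v$ on $D$. By (i) and \eqref{eq:ae},
$v=\log F$ almost everywhere on $J_1$. Both sides are real-analytic on
$J$, so they agree on all of $J$. Then \eqref{eq:ae} contradicts (ii).
\end{proof}

Fix an integer $r\ge1$ and real numbers $\alpha,\beta>0$. For $M\ge1$,
let $T_M^{(2)}$ be the following arbor of height two. Its root and one
distinguished child of the root carry blocks of size $r$. The children
of the distinguished vertex are $\lfloor\alpha M\rfloor$ leaves with
blocks of size one and $\lfloor\beta M\rfloor$ leaves with blocks of
size two. The other children of the root are $M$ leaves of each of
these two kinds.

Let $T_M^{(1)}$ be obtained from $T_M^{(2)}$ by replacing each block of
size $k$ with a path of $k$ singleton blocks. The former children are
attached to the end of the path farthest from the root. Finally, put
\[
 B_r(z)=\sum_{j=r}^{2r}\binom{2r}{j}z^j.
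\]

\begin{proposition}[Binomial limit]\label{prop:limit}
Let $\kappa\in\{1,2\}$, and for $q\in\CC\setminus\RR$ put
\[
 w=\frac{2}{1+\kappa q},\qquad
 N_M(q)=(qM)^{2r}(1+\kappa q)^{\lfloor\beta M\rfloor+M}.
\]
As $M\to\infty$,
\begin{equation}\label{eq:limit}
 \frac{\Gamma_{T_M^{(\kappa)}}(q)}{N_M(q)}
 \longrightarrow
 \frac{(1+w)^{2r}}{(2r)!}\,B_r\Bigl(\frac{\alpha+\beta w}{1+w}\Bigr)
\end{equation}
locally uniformly on $\CC\setminus\RR$.
\end{proposition}

\begin{proof}
By \eqref{eq:rec}, a singleton leaf has polynomial $1+u$. A path of two
singletons has polynomial $1+q+2u+u^2$, and a leaf with a block of size
two has $1+2q+2u+u^2$. For the respective values $\kappa=1,2$, the last
two polynomials equal $(1+\kappa q)(1+wu+wu^2/2)$. Put
\[
 \begin{aligned}
 X_M(u)&=(1+u)^{\lfloor\alpha M\rfloor}
         (1+wu+wu^2/2)^{\lfloor\beta M\rfloor},\\
 Y_M(u)&=(1+u)^M(1+wu+wu^2/2)^M.
 \end{aligned}
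\]
For $\kappa=2$, let $R$ be the operator $f\mapsto\Pi[\psi^rf]$. For
$\kappa=1$, let $R$ be the $r$th iterate of $f\mapsto\Pi[\psi f]$.
In both cases \eqref{eq:rec} reads
\begin{equation}\label{eq:twice}
 C_{T_M^{(\kappa)}}
 =(1+\kappa q)^{\lfloor\beta M\rfloor+M}\,R\bigl(Y_M\,R(X_M)\bigr).
\end{equation}

Say that a sequence of formal Laurent series in $u$ converges if their
exponents have a common lower bound and each coefficient converges
locally uniformly for $q\in\CC\setminus\RR$. Products and $\Pi$ preserve
this convergence, and $\Pi$ commutes with the substitution
$u\mapsto u/M$. With $x=\alpha+\beta w$ and $y=1+w$, we have
\[
 X_M(u/M)\to e^{xu},\qquad Y_M(u/M)\to e^{yu},\qquad
 \frac{\psi(u/M)}{qM}\to u^{-1}.
\]
For either choice of $R$, the last limit shows that if polynomials $f_M$
satisfy $f_M(u/M)\to f$, then
\[
 (qM)^{-r}(Rf_M)(u/M)\to\Pi[u^{-r}f].
\]
Apply this twice in \eqref{eq:twice} and take the constant term.
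The left side of \eqref{eq:limit} converges to
\[
 [u^r]\,e^{yu}\,\Pi[u^{-r}e^{xu}]
 =\sum_{j=0}^r\frac{x^{r+j}}{(r+j)!}\,\frac{y^{r-j}}{(r-j)!}
 =\frac{y^{2r}}{(2r)!}\,B_r(x/y).
\]
Here $y\ne0$ because $w$ is not real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first locate zeros of $B_r$. Comparing the terms $j$ and $2r-j$ of
the binomial expansion gives
\[
 \tfrac12(1+x)^{2r}\le B_r(x)\le(1+x)^{2r}\qquad(x\ge1).
\]
For $0<x<1$, we have $B_r(x)\le(4x)^r$ and $4x<(1+x)^2$. Apply
Proposition~\ref{prop:zeros} with $x_0=1$ and $F(x)=(1+x)^2$. It shows
that every neighborhood of $1$ contains a zero of $B_r$ for all large
$r$.

Fix $\kappa\in\{1,2\}$ and a nonreal number $q_0$, and put
$w_0=2/(1+\kappa q_0)$. Since $1$ and $w_0$ form a real basis of $\CC$,
the set
\[
 \Bigl\{\frac{\alpha+\beta w_0}{1+w_0}:\alpha,\beta>0\Bigr\}
\]
is an open neighborhood of $1$. We can therefore choose $r$, $\alpha$
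and $\beta$ so that the right side of \eqref{eq:limit} vanishes at
$q_0$. As $B_r$ has no positive zero, $\alpha\ne\beta$. The argument of
$B_r$ in \eqref{eq:limit} is then a nonconstant M\"obius function of
$q$, so the zero at $q_0$ is isolated. The functions $N_M$ do not vanish
near $q_0$. By Hurwitz's theorem, the polynomials
$\Gamma_{T_M^{(\kappa)}}$ have zeros converging to $q_0$.

Thus the zeros of $\Gamma_T$ are dense in $\CC$ for class (a), by taking
$\kappa=2$, and for class (b), by taking $\kappa=1$. The map
$t\mapsto t/(1+t)^2$ sends a nonempty open set
$U\subseteq\CC\setminus\{-1\}$ to a nonempty open set. That image
contains a zero of some $\Gamma_T$ in the chosen class, and
\eqref{eq:gamma} gives a zero of $H_T$ in $U$.
\end{proof}

\begin{example}[An arbor with $43$ labels]\label{ex:small}
Let $T$ have a root block of size two. Ten children of the root are
leaves with blocks of size two. The remaining child is a singleton
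with twenty singleton leaves as its children. The subtree at this child
has polynomial $\Pi[\psi\cdot(1+u)^{20}]=e_0+e_1u+e_2u^2+\cdots$, where
\[
 e_0=1+20q,\qquad e_1=21+190q,\qquad e_2=210+1140q.
\]
With $c=1+2q$, the other ten children contribute
\[
 (c+2u+u^2)^{10}=c^8\bigl(c^2+20cu+(10c+180)u^2+\cdots\bigr).
\]
The terms of $\psi^2$ with nonpositive exponent are $c+2q/u+q^2/u^2$.
Hence $\Gamma_T(q)=(1+2q)^8P(q)$, where
\[
 \begin{aligned}
 P(q)&=c^3e_0+2q(c^2e_1+20ce_0)
       +q^2\bigl(c^2e_2+20ce_1+(10c+180)e_0\bigr)\\
     &=1+108q+2380q^2+13976q^3+15080q^4+4560q^5.
 \end{aligned}
\]
A real-rooted polynomial satisfies Laguerre's inequality
$(P')^2\ge PP''$ on $\RR$, because its logarithmic derivative is
decreasing between its poles. The same test certifies Patel's example.
At $q=-3/2$,
\[
 (P,P',P'')=(-260,\,-849,\,-21664),\qquad (P')^2-PP''=-4911839.
\]
So $P$ has a nonreal zero $q_0$. Both solutions of $q_0(1+t)^2=t$ are
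nonreal, and they are zeros of $H_T$ by \eqref{eq:gamma}.
\end{example}

\section{Many nonreal zeros for binary trees}\label{sec:binary}

The arbors in the proof of Theorem~\ref{thm:main} have vertices of
unbounded degree. We now allow only singleton blocks and at most two
children at each vertex. Start with a path $v_1,\ldots,v_{2m}$, rooted
at $v_{2m}$. Attach a leaf to each of $v_1,\ldots,v_m$, and attach a
path with two new vertices to each of $v_{m+1},\ldots,v_{2m}$. Let $S_m$
be the resulting arbor, which has $5m$ labels.

\begin{theorem}\label{thm:binary}
Let $U$ be a neighborhood of $t_0=(-7+i\sqrt{15})/8$. There is an
$\varepsilon>0$ such that $H_{S_m}$ has at least $\varepsilon m$ zeros
in $U$ for all large $m$. In particular, $H_{S_m}$ is real-rooted for
only finitely many $m$.
\end{theorem}

\begin{proof}
We express $\Gamma_{S_m}$ as a sum over walks and show that its growth
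rate is not analytic at $q=4$. Let $q>0$ and put
\[
 \begin{aligned}
 g_1(u)&=\psi(u)(1+u)=u^2+2u+(1+q)+q/u,\\
 g_2(u)&=\psi(u)(1+q+2u+u^2)\\
       &=u^3+3u^2+(3+2q)u+(1+3q)+q(1+q)/u.
 \end{aligned}
\]
By \eqref{eq:rec}, we obtain $C_{S_m}$ from $1$ by applying
$f\mapsto\Pi[g_1f]$ and then $f\mapsto\Pi[g_2f]$, each $m$ times.
Thus $\Gamma_{S_m}(q)$ is the total weight of the walks on $\Z_{\ge0}$
with $2m$ steps that start and end at $0$. A step of size $j$ has
weight $[u^j]g_1$ in the first half of the walk and $[u^j]g_2$ in the
second half.

Put $W_h=\bigl([u^h]g_1^m\bigr)\bigl([u^{-h}]g_2^m\bigr)$. We claim that
\begin{equation}\label{eq:walks}
 m^{-2}\max_{h\ge0}W_h\le\Gamma_{S_m}(q)\le\sum_{h\ge0}W_h.
\end{equation}
The upper bound keeps the constraint only at the midpoint. For the
lower bound, take a sequence of $m$ steps with sum $s$, and rotate it
cyclically to begin just after a minimal partial sum. All partial sums
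of the rotated sequence are at least $\min(0,s)$. Applying this to the
two halves, with $s=h$ and $s=-h$, gives a nonnegative walk of the same
weight. Each walk arises from at most $m^2$ pairs of sequences, which
proves \eqref{eq:walks}.

For $|\rho|<1$, let
\[
 L_i(\rho)=\min_{u>0}g_i(u)u^{-\rho}\qquad(i=1,2).
\]
The function $s\mapsto\log g_i(e^s)$ has positive second derivative,
and $g_i(u)u^{-\rho}$ tends to infinity as $u\to0$ and as $u\to\infty$.
So the minimizer is unique and depends analytically on $(\rho,q)$.
At this minimizer, the probabilities $([u^j]g_i)u^j/g_i(u)$ have mean
$\rho$ and are supported on an interval of integers. The local central
limit theorem gives
\begin{equation}\label{eq:local}
 \bigl([u^{h_m}]g_i^m\bigr)^{1/m}\longrightarrow L_i(\rho)
 \qquad\text{whenever }h_m=\rho m+O(1).
\end{equation}
Write $u_i$ for the minimizer at $\rho=0$. Then
$(\log L_i)'(0)=-\log u_i$, and
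\[
 F(q)=g_1(u_1)\,g_2(u_2)=L_1(0)L_2(0)
\]
is positive and real-analytic for $q>0$.

The equation $g_1'(u_1)=0$ says that $q=2u_1^2(1+u_1)$. Hence $u_1$
increases with $q$ and equals $1$ at $q=4$. Using the same equation, we
find
\[
 u_1^2\,g_2'(u_1)=3u_1^2(1+u_1)^2+2qu_1^2-q(1+q)
                 =\frac q2(1-u_1)(1+2u_1)^2.
\]
Since $g_2$ is strictly convex for $u>0$, it follows that $u_1>u_2$ for
$q<4$ and $u_1<u_2$ for $q>4$.

If $q<4$, then
\[
 \sum_{h\ge0}W_h\le\sum_{h\ge0}(u_1/u_2)^hW_h
 \le g_1(u_1)^mg_2(u_2)^m=F(q)^m.
\]
The term $h=0$ in \eqref{eq:walks} and the limit \eqref{eq:local} give
the matching lower bound, so $\Gamma_{S_m}(q)^{1/m}\to F(q)$.
If $q>4$, then the derivative of $\log L_1(\rho)+\log L_2(-\rho)$ at
$\rho=0$ is $\log(u_2/u_1)>0$. Choose a small $\rho>0$ and take
$h=\lfloor\rho m\rfloor$ in \eqref{eq:walks}. This gives
\[
 \liminf_{m\to\infty}\Gamma_{S_m}(q)^{1/m}
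 \ge L_1(\rho)L_2(-\rho)>F(q).
\]

We also have $\Gamma_{S_m}(q)\le(g_1(1)g_2(1))^m$ for every $q>0$.
Proposition~\ref{prop:zeros} therefore applies to every small disc
centered at $4$, and gives linearly many zeros of $\Gamma_{S_m}$ in that
disc. The map $t\mapsto t/(1+t)^2$ sends $t_0$ to $4$ and has nonzero
derivative there. By \eqref{eq:gamma}, the zeros in a sufficiently small
disc correspond, with multiplicity, to zeros of $H_{S_m}$ in $U$.
Taking $U$ disjoint from $\RR$ proves the last assertion.
\end{proof}

\end{document}
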